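\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\CO}{\mathcal{O}}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\arccot}{arccot}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mtheorem}{Theorem}
\renewcommand{\themtheorem}{\Alph{mtheorem}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A short Melnikov analysis at all orders]{A short Melnikov analysis at all orders for planar piecewise linear vector fields with switching curve $y=x^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Andrade, Cespedes, Cruz and Novaes counted the simple zeros of the Melnikov functions of order at most six for piecewise linear perturbations of the linear center with switching curve $y=x^n$. For the maximum number $H(n)$ of limit cycles, they deduced that $H(2)\geq4$, $H(3)\geq8$, $H(n)\geq7$ for even $n\geq4$, and $H(n)\geq9$ for odd $n\geq5$. We give a self-contained proof of their full theorem that can be checked by hand. Green's formula and the symmetry of the curve give the form of the first non-vanishing Melnikov function for all orders at once. Its zeros are counted with the theorems of Descartes, Rolle and Cauchy. The proof also shows that no order beyond the sixth yields more simple zeros.
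\end{abstract}

\maketitle

\section{Introduction}

A linear vector field has no limit cycles, but two of them glued along a curve may have several. Counting these cycles is a nonsmooth counterpart of the second part of Hilbert's 16th problem, and the answer depends on the curve. For a straight line there are examples with three crossing limit cycles \cite{LP}, and a recent preprint \cite{XY} gives three as the upper bound. Other curves allow arbitrarily many \cite{BM,NP}. For algebraic curves the number grows at least quadratically with the degree \cite{Nov}.

Let $H(n)$ be the maximum number of limit cycles of a planar piecewise linear system whose two zones are separated by $\Sigma=\{y=x^n\}$. Lower bounds for $H(n)$ come from the perturbations of the linear center
\begin{equation}\label{system}
(\dot x,\dot y)=(y,-x)+\sum_{i=1}^k\e^i\big(P_i^\pm(x,y),Q_i^\pm(x,y)\big),\qquad \pm(y-x^n)>0,
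\end{equation}
where $P_i^\pm$ and $Q_i^\pm$ are arbitrary real affine functions. All orbits considered below cross $\Sigma$ transversally. The return map of \eqref{system} on the positive $x$-axis has an expansion
\[
\pi_\e(r)=r+\sum_{i=1}^k\e^iM_i(r)+\CO(\e^{k+1}),
\]
whose coefficients are the \emph{Melnikov functions}. Let $m_\ell(n)$ be the largest number of simple positive zeros of $M_\ell$ among the systems with $k\geq\ell$ and $M_1=\dots=M_{\ell-1}=0$. Each such zero produces a limit cycle for small $\e\neq0$, by the implicit function theorem. Hence $H(n)\geq m_\ell(n)$.

Buzzi, Pessoa and Torregrosa \cite{BPT} treated $n=1$ up to order seven. Llibre, Mereu and Novaes \cite{LMN} found $m_1(2)=3$, and Bastos, Buzzi, Llibre and Novaes \cite{BBLN} found $m_1(3)=3$ and $m_2(3)=7$. Andrade, Cespedes, Cruz and Novaes \cite{ACCN} then covered every $n$ and every $\ell\leq6$. Their main theorem is the part $\ell\leq6$ of the following statement, which is displayed in Table \ref{table}.

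\begin{mtheorem}\label{main}
The following statements hold for system \eqref{system}.
\begin{enumerate}[$(i)$]
\item $m_1(1)=1$; $m_1(n)=3$ for $n=2$ and for odd $n\geq3$; and $m_1(n)=4$ for even $n\geq4$.
\item $m_2(1)=1$, $m_3(1)=2$, and $m_\ell(1)=3$ for all $\ell\geq4$.
\item For all $\ell\geq2$, $m_\ell(2)=4$, and $m_\ell(n)=7$ for even $n\geq4$.
\item For $2\leq\ell\leq5$ and odd $n\geq3$, $m_\ell(n)=7$.
\item $8\leq m_6(3)\leq10$, and $9\leq m_6(n)\leq14$ for odd $n\geq5$. Moreover, $7\leq m_\ell(n)\leq m_6(n)$ for all $\ell\geq7$ and odd $n\geq3$.
\end{enumerate}
In particular, $H(2)\geq4$, $H(3)\geq8$, $H(n)\geq7$ for even $n\geq4$, and $H(n)\geq9$ for odd $n\geq5$.
\end{mtheorem}

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
 & $\ell=1$ & $\ell=2$ & $\ell=3$ & $\ell=4,5$ & $\ell=6$ & $\ell\geq7$\\ \hline
$n=1$ & 1 & 1 & 2 & 3 & 3 & 3\\ \hline
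$n=2$ & 3 & 4 & 4 & 4 & 4 & 4\\ \hline
$n=3$ & 3 & 7 & 7 & 7 & 8 to 10 & 7 to $m_6(3)$\\ \hline
$n\geq4$ even & 4 & 7 & 7 & 7 & 7 & 7\\ \hline
$n\geq5$ odd & 3 & 7 & 7 & 7 & 9 to 14 & 7 to $m_6(n)$\\ \hline
\end{tabular}
\medskip
\caption{The numbers $m_\ell(n)$. All columns but the last appear in \cite{ACCN}.}\label{table}
\end{table}

The proof in \cite{ACCN} starts from a general recursion for the Melnikov functions of nonsmooth systems. It runs the recursion to order six along each branch of the conditions $M_1=\dots=M_{\ell-1}=0$. It then counts zeros with Chebyshev systems with accuracy \cite{NT}, which requires large Wronskians and discriminants. The same method is applied to the curves $y^n=x^m$ in \cite{SC}.

The present proof needs none of these steps. We write each affine field as an exact form plus a multiple of $x\,dy-ny\,dx$. This last form vanishes on $\Sigma$, so Green's formula expresses the half-return maps through areas. The displacement function is then governed, at every order, by its terms of degree one and two in the parameters and, for odd $n$, by one term of degree four. That term is a sum of two cubes, and it explains the jump at order six.

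Several ideas are borrowed. Reading Melnikov functions off generators of an ideal goes back to Bautin \cite{Bau} and Iliev \cite{Ili}; see also \cite{BGG,FGX}. For a straight switching line, Green's formula and a normal form like the one in Proposition \ref{line} are used in \cite{FPT}, and half-return maps are compared through their midpoints in \cite{XY}. Lemma \ref{cauchy} is a variant of Petrov's method \cite{Pet}. The families of functions that we obtain were first found in \cite{ACCN}, and our sixth order examples are simplified versions of the ones given there. No result of these papers is assumed.

Section \ref{sec:melnikov} describes the first non-vanishing Melnikov function, and Section \ref{sec:zeros} provides the zero counts. Statement $(i)$ of Theorem \ref{main} is proved in Section \ref{sec:first}, and statements $(ii)$--$(v)$ in Section \ref{sec:higher}.

\section{Melnikov functions}\label{sec:melnikov}

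We parameterize $\Sigma$ by $p(t)=(t,t^n)$ and write, for $x>0$,
\[
s=x^{n-1},\qquad q=1+s^2,\qquad D=1+ns^2 .
\]
The estimates of this section are uniform for $x$ in compact subsets of $(0,\infty)$.

\subsection{The displacement function}

Let $(P,Q)$ be either of the two fields in \eqref{system}, divided by the coefficient of $y$ in its first component. Let $\kappa$ be its divergence. The form $\omega=P\,dy-Q\,dx$ vanishes along its orbits. The form $\eta=(x\,dy-ny\,dx)/(n+1)$ vanishes along $\Sigma$, and $d\eta=dx\wedge dy$. Thus $\omega-\kappa\eta$ is closed, and
\[
\omega=dK+\kappa\eta,\qquad
K=\frac{(1+d)x^2+y^2}{2}+ax+
\begin{cases}by+cxy,& n\text{ odd},\\ bxy+cy,& n\text{ even}.\end{cases}
\]
Put $\xi=(a,b)$, $\zeta=(c,d)$ and $h=K\circ p$. The odd part $h_o$ of $h$ is linear in $\xi$. The even part $h_e$ depends only on $\zeta$, and $h_e'(x)=xD$ when $\zeta=0$.

In this way, system \eqref{system} defines an analytic arc $\e\mapsto\mu=(\xi^\pm,\zeta^\pm,\kappa^\pm)\in\R^{10}$ with $\mu(0)=0$. Conversely, any such arc, truncated at order $\ell$, gives a system \eqref{system} with the same $M_1,\dots,M_\ell$. We may therefore work with arbitrary analytic arcs.

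For small $\mu$, the upper field carries $p(w)$, $w<0$, to a point $p(T_+(w))$, and the lower field carries $p(v)$, $v>0$, to a point $p(T_-(v))$. Both maps are analytic and equal $-\mathrm{id}$ at $\mu=0$. Hence each field has a unique orbit arc in its zone, close to the unperturbed one, with endpoints $p(v)$ and $p(w)$ of the form
\[
v=\delta+x,\qquad w=\delta-x .
\]
The midpoints $\delta=\delta^\pm(x)$ are analytic in $(x,\mu)$. Our displacement function is
\[
F=\delta^+-\delta^- .
\]
If $F=\e^\ell f(x)+\CO(\e^{\ell+1})$ along some arc and $f\not\equiv0$, we call $f$ a \emph{leading term of order $\ell$}.

\begin{lemma}\label{leading}
$m_\ell(n)$ is the largest number of simple positive zeros of a leading term of order $\ell$.
\end{lemma}

\begin{proof}
For $v=\delta^-+x$ we have $T_-(v)=(\delta^+-x)-F$, so $T_+(T_-(v))-v=(2+\CO(\e))F$. The flow conjugates $T_+\circ T_-$ to $\pi_\e$ by a map that equals $r(x)=|p(x)|$ at $\e=0$. Thus the first non-vanishing Melnikov function has the order $\ell$ of the leading term $f$, and $M_\ell(r(x))=2r'(x)f(x)$.
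\end{proof}

Let $A^\pm$ be the area between the orbit arc and $\Sigma$, and let $A_0^\pm$ be its value at $\mu=0$. Since $\omega=dh$ along $\Sigma$, Green's formula gives
\begin{equation}\label{green}
h^\pm(\delta^\pm+x)-h^\pm(\delta^\pm-x)=\pm\kappa^\pm A^\pm .
\end{equation}

We write $F\simeq\sum g_i(\mu)f_i(x)$ to mean that $F=\sum g_i(\mu)\big(f_i(x)+\CO(|\mu|)\big)$, and we call the $g_i$ \emph{generators}. If they all vanish along an arc, so does $F$. Otherwise, let $\ell$ be their lowest order in $\e$, and let $\bar g_i$ be the coefficient of $\e^\ell$ in $g_i$. Then
\begin{equation}\label{principle}
F=\e^\ell\sum\bar g_if_i+\CO(\e^{\ell+1}).
\end{equation}
So $\sum\bar g_if_i$ is the leading term, provided that this sum is not identically zero.

In formulas involving both fields, $\Delta$ denotes the upper value minus the lower one, and $\xi=(a,b)$, $\zeta$ and $h$ without superscripts refer to the lower field.

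\begin{lemma}\label{basic}
With generators $\kappa^\pm$, $\Delta a$, $\Delta b$ and the four products $\xi_i\Delta\zeta_j$,
\[
F\simeq\frac{\kappa^+A_0^++\kappa^-A_0^-}{2xD}-\frac{\Delta h_o(x)}{xD}+\frac{h_o(x)\,\Delta h_e'(x)}{x^2D^2}.
\]
\end{lemma}

\begin{proof}
By \eqref{green}, $2xD\delta^\pm+2h_o^\pm(x)=\pm\kappa^\pm A_0^\pm+\CO(|\mu|^2)$. By Taylor's formula, the first two terms therefore account for the difference between $F$ and its restriction to $\kappa^\pm=0$, $\Delta\xi=0$.

For $\kappa^\pm=0$, equation \eqref{green} is the same in both zones. Its solution is
\begin{equation}\label{delta0}
\delta_0(x;\xi,\zeta)=-h_o(x)/h_e'(x)+\CO(|\xi|^2).
\end{equation}
The restriction of $F$ is thus $\delta_0(x;\xi,\zeta+\Delta\zeta)-\delta_0(x;\xi,\zeta)$. It vanishes for $\xi=0$ and for $\Delta\zeta=0$, so it is a combination of the products $\xi_i\Delta\zeta_j$ with analytic coefficients. Their values at $\mu=0$ follow from \eqref{delta0}.
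\end{proof}

The matrix $(\xi_i\Delta\zeta_j)$ is singular for all $\e$. Hence its coefficient of $\e^\ell$ in \eqref{principle} is singular too, and is again the product of a real column and a real row. We use this in the next two propositions.

\subsection{Even degree}

Let $V_1=\Span\{1,\ xs,\ xq,\ xq\arctan s\}$.

\begin{proposition}\label{even}
Let $n$ be even. A function $f\not\equiv0$ is a leading term of order $1$ if and only if $Df\in V_1$. It is a leading term of a given order $\ell\geq2$ if and only if
\begin{equation}\label{evenform}
D^2f=Dg+(a_0+b_0xs)(d_0+c_0s/x)
\end{equation}
for some $g\in V_1$ and $a_0,b_0,c_0,d_0\in\R$.
\end{proposition}

\begin{proof}
The part of the disc of radius $x\sqrt q$ above $\Sigma$ consists of a sector of angle $\pi-2\arctan s$ and two regions of area $\frac{n-1}{2(n+1)}x^{n+1}$. Hence
\[
A_0^\pm=\frac\pi2x^2q\mp x^2\Big(q\arctan s-\frac{n-1}{n+1}s\Big).
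\]
Lemma \ref{basic} becomes
\[
D^2F\simeq D\Big(\frac{\kappa^+A_0^++\kappa^-A_0^-}{2x}-\Delta a-\Delta b\,xs\Big)+(a+bxs)(\Delta d+n\Delta c\,s/x).
\]
The first parenthesis maps $(\kappa^\pm,\Delta\xi)\in\R^4$ isomorphically onto $V_1$. So the sum in \eqref{principle} has the form \eqref{evenform}, and the product is absent if $\ell=1$. Every such function occurs: take $\kappa^\pm$ and $\Delta\xi$ proportional to $\e^\ell$ and, if $\ell\geq2$, take $\xi=\e(a_0,b_0)$ and $\Delta\zeta=\e^{\ell-1}(c_0/n,d_0)$. It remains to show that the sum in \eqref{principle} cannot vanish.

Let $n\geq4$. The monomials $1$, $s/x$, $xs$ have distinct degrees, smaller than that of $D$, so they are independent modulo $DV_1$. Modulo this space, \eqref{evenform} equals
\begin{equation}\label{quotient}
(a_0d_0-b_0c_0/n)+a_0c_0\,s/x+b_0d_0\,xs .
\end{equation}
If \eqref{evenform} is zero, then $n(a_0d_0)^2=(a_0c_0)(b_0d_0)=0$. All four products then vanish, and so does $g$. Thus every $\bar g_i$ is zero, contrary to the choice of $\ell$.

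Let $n=2$. The affine map $(x,y)\mapsto(x+t,y+2tx+t^2)$ preserves $\Sigma$ and both zones. Pulling back by it translates the argument of $h^\pm$ and leaves $F$ unchanged. For $t=-b/2$ it removes the cubic term of $h^-$, so we may assume that $b=0$ along the arc. Also, $\delta_0$ depends on $\zeta$ only through $d+2c$. In the proof of Lemma \ref{basic}, the four products can then be replaced by the single generator $a(\Delta d+2\Delta c)$. Its coefficient in $D^2F$ is $1\notin DV_1$, so the five functions $f_i$ are independent.
\end{proof}

\subsection{Odd degree}

For $\xi=(a,b)$, define
\[
U_\xi(s)=(1+s^2)(b-nas)^3+n(n-1)\,s\,(a+bs)^3 .
\]
Consider the following two families, where $P$ is a real polynomial of degree at most $3$:
\begin{align}
&P(s)+xD(\alpha q+\beta s)+x\big(\gamma_1s^2+\gamma_2(s^3-s)\big),\label{formI}\\
&P(s)+xD(\alpha q+\beta s)+\frac{U_{\xi_0}(s)}{x^2D^2},\qquad \xi_0\in\R^2\setminus\{0\}.\label{formII}
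\end{align}

\begin{proposition}\label{odd}
Let $n\geq3$ be odd.
\begin{enumerate}[$(a)$]
\item A function $f\not\equiv0$ is a leading term of order $1$ if and only if $Df\in\Span\{1,s,xq\}$.
\item If $f$ is a leading term of order $\ell$, then $D^2f$ has the form \eqref{formI}, or else $\ell\geq6$ and $D^2f$ has the form \eqref{formII}.
\item Given $\ell\geq2$, $P$, $\alpha$ and $(\gamma_1,\gamma_2)\neq0$, the function \eqref{formI} occurs at order $\ell$ with $|\beta|$ as small as we wish.
\item Every function \eqref{formII} with $\beta\neq0$ occurs at order $6$, up to a nonzero constant factor.
\end{enumerate}
\end{proposition}

\begin{proof}
By symmetry, $A_0^\pm=\frac\pi2x^2q$. So the divergences enter the linear part of $F$ only through $\sigma=\kappa^++\kappa^-$, and we must find how $F$ depends on $\lambda=\kappa^+$.

Let $z=(z_1,z_2)$ be the center of the ellipses $K^-=\text{const}$. It is linear in $\xi$, and $z=-\xi$ when $\zeta=0$. Put
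\[
\tilde\xi=(\tilde a,\tilde b)=\Delta\xi-2\lambda(z_2,-z_1).
\]
In the coordinates $(\sigma,\tilde\xi,\lambda,\Delta\zeta,\xi,\zeta)$, Taylor's formula gives
\[
F=\sigma F_1+\tilde\xi\cdot F_2+F|_{\sigma=\lambda=0,\,\tilde\xi=0}+\lambda\big(\lambda F_3+\Delta\zeta\cdot F_4+C\big).
\]
Here the $F_i$ are analytic, and $C=C(x;\xi,\zeta)$ is the value of $\partial_\lambda F$ where $\sigma,\tilde\xi,\lambda,\Delta\zeta$ all vanish. Lemma \ref{basic} describes the first three terms. We need $F_3$ and $F_4$ at $\mu=0$, and the lowest order part of $C$.

\smallskip
\emph{Step 1: $F_3$ and $F_4$.} These can be computed with $\xi^\pm=0$, when both fields are linear. For the upper one, omitting superscripts,
\[
\omega=dK_0+\frac\kappa2(x\,dy-y\,dx),\qquad K_0=K-\frac{(n-1)\kappa}{2(n+1)}xy .
\]
The field is $\frac\kappa2\mathrm{Id}$ plus the Hamiltonian field of $K_0$, whose frequency is $\Omega=1+d/2+\CO(|\mu|^2)$. In time $\pi/\Omega$ it carries $-e^{-\tau}p(x)$ to $e^{\tau}p(x)$, where $\tau=\pi\kappa/(4\Omega)$.

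Let $p(\phi(t))$ be the nearby point where the orbit of $e^tp(x)$ meets $\Sigma$. Then $\phi(0)=x$ and, evaluating $\omega$ at $p(x)$,
\[
\phi'(0)=\frac{\omega(p(x))}{\omega(p'(x))}=\frac{2K_0(p(x))}{h'(x)} .
\]
By central symmetry, the orbit above meets $\Sigma$ at $v=\phi(\tau)$ and $w=-\phi(-\tau)$. Here $(v-w)/2=x+\CO(\tau^2)$ and $(v+w)/2=\tau\phi'(0)+\CO(\tau^3)$. Therefore
\[
\delta^+=\frac{\pi\kappa x}{4}R+\CO(\kappa^3),\qquad
R=\frac{q+d+2cs-\frac{n-1}{n+1}\kappa s}{\Omega\,\big(D+d+(n+1)cs\big)},
\]
and
\[
D^2R=\Big(1-\frac d2\Big)qD+(n-1)\Big(d\,s^2+c(s^3-s)-\frac{\kappa\,sD}{n+1}\Big)+\CO(|\mu|^2).
\]
The same formula with the opposite sign gives $\delta^-$. For $\kappa^\pm=\pm\lambda$ we get $F=\frac\pi4\lambda x\,\Delta R+\CO(\lambda^3)$, with $\Delta\kappa=2\lambda$.

\smallskip
\emph{Step 2: $C$.} When $\sigma,\tilde\xi,\Delta\zeta$ vanish, we have $\kappa^\pm=\pm\lambda$ and $h^+=h+2\lambda\,p\wedge z$, where $\wedge$ is the determinant. Differentiating both equations \eqref{green} at $\lambda=0$ and subtracting, we find
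\[
\big(h'(v)-h'(w)\big)\,C=B:=A^+-A^--2u\wedge z,\qquad u=p(v)-p(w).
\]
Now $A^\pm$ are the areas of the two parts into which $\Sigma$ cuts a single ellipse with center $z$.

Cut the ellipse first along the chord from $p(w)$ to $p(v)$, whose midpoint we call $\bar p$. After an area-preserving linear map, it is a circle of some radius $\rho$ with center at signed height $y_0$ above the chord, and $u\wedge(z-\bar p)=2y_0\sqrt{\rho^2-y_0^2}$. The upper segment exceeds the lower one by
\[
4\int_0^{y_0}\sqrt{\rho^2-t^2}\,dt=2u\wedge(z-\bar p)+\frac{4y_0^3}{3\rho}+\CO(y_0^5).
\]
Replacing the chord by $\Sigma$ adds $2x(v^n+w^n)-2\int_w^vt^ndt$ to this difference. Since $u\wedge\bar p=x(v^n+w^n)-\delta(v^n-w^n)$, we obtain
\begin{align*}
B&=\frac{4y_0^3}{3\rho}+2\delta(v^n-w^n)-2\int_w^vt^ndt+\CO(y_0^5)\\
 &=\frac43\Big(\frac{y_0^3}{\rho}+n(n-1)x^{n-2}\delta^3\Big)+\CO(|y_0|^5+|\delta|^5).
\end{align*}
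Both $y_0$ and $\delta$ vanish for $\xi=0$, so $C=\CO(|\xi|^3)$ uniformly in $\zeta$. For $\zeta=0$ we have $\rho=x\sqrt q+\CO(|\xi|)$ and, up to $\CO(|\xi|^2)$,
\[
\delta=-\frac{a+bs}{D},\qquad \bar p=\delta\,(1,ns),\qquad
y_0=\frac{(1,s)\wedge(-\xi-\bar p)}{\sqrt q}=-\frac{\sqrt q\,(b-nas)}{D}.
\]
Since $h'(v)-h'(w)=2xD+\CO(|\mu|)$, it follows that
\[
C=-\frac{2U_\xi(s)}{3x^2D^4}+\CO(|\xi|^3|\mu|).
\]

\smallskip
\emph{Step 3: the leading terms.} We have shown that
\begin{equation}\label{oddexp}
\begin{aligned}
D^2F\simeq{}&\frac\pi4\Big(\sigma-\frac{\lambda\Delta d}{2}\Big)xqD-(\tilde a+\tilde bs)D+(a+bs)\big(\Delta d+(n+1)\Delta c\,s\big)\\
&+\frac{\pi(n-1)}{4}\lambda x\Big(\Delta d\,s^2+\Delta c\,(s^3-s)-\frac{2\lambda\,sD}{n+1}\Big)-\frac{2\lambda U_\xi(s)}{3x^2D^2},
\end{aligned}
\end{equation}
with generators $\sigma$, $\tilde a$, $\tilde b$, $\xi_i\Delta\zeta_j$, $\lambda\Delta\zeta_j$, $\lambda^2$ and $\lambda a^ib^{3-i}$. Only the first three can have order $1$, which gives $(a)$. Let $\ell$ be the lowest order of the generators along an arc.

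Suppose that $\ord\lambda+3\ord\xi>\ell$. Then the coefficient of $\e^\ell$ has the form \eqref{formI}, and we claim that it is not zero. The monomials $s^i$ and $xs^j$ are all distinct. The polynomials $qD$, $sD$, $s^2$, $s^3-s$ are independent. Finally, a nonzero product of two real polynomials in $s$ of degree at most one is not divisible by $D$. So the coefficient could vanish only if every $\bar g_i$ did.

Suppose instead that $\ord\lambda+3\ord\xi=\ell$. From $\ord\lambda^2\geq\ell$ we get $\ord\lambda\geq3\ord\xi$. Hence $\ell\geq6$, and $\ord(\lambda\Delta\zeta)>\ell$ because $\ord\xi+\ord\Delta\zeta\geq\ell$. The coefficient of $\e^\ell$ thus has the form \eqref{formII}, a constant factor being absorbed in $\xi_0$. It is not zero, because it has poles where $ns^2=-1$. Indeed, at these points
\[
U_{(a,b)}(s)=\frac{2(n-1)}{ns^3}(a+bs)^3\neq0\qquad\text{for }(a,b)\in\R^2\setminus\{0\}.
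\]
This proves $(b)$.

For $(c)$ and $(d)$, take $\sigma$ and $\tilde\xi$ proportional to $\e^\ell$, so that $\alpha$ is arbitrary. If $L\neq0$ is a real polynomial of degree at most one, then every $P$ equals $L_1D+L_2L$ with $L_1,L_2$ of degree at most one. Indeed, $(L_1,L_2)\mapsto L_1D+L_2L$ is an injective map between spaces of dimension four.

For $(c)$, take $\lambda=\lambda_0\e^{\ell-1}$ with $\lambda_0\neq0$, $\Delta\zeta=\zeta_0\e$, and $\xi$ proportional to $\e^{\ell-1}$. The pair $(\gamma_1,\gamma_2)$ determines $\zeta_0\neq0$, and then $P$ determines $\xi$ and $\tilde\xi$. We have $\beta=0$ if $\ell\geq3$, and $\beta=\CO(\lambda_0^2)$ if $\ell=2$.

For $(d)$, take $\xi=\xi_0\e$, $\lambda=\lambda_0\e^3$, and $\Delta\zeta$ proportional to $\e^5$. After division by $-2\lambda_0/3$ we obtain \eqref{formII} with $\beta=\frac{3\pi(n-1)}{4(n+1)}\lambda_0$, and $\Delta\zeta$ and $\tilde\xi$ produce any $P$.
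\end{proof}

\begin{remark}
For $n=2k+1$, expanding $U_{(a,1)}$ gives the polynomial $u_{24}^{k,-a}$ of \cite{ACCN}. In \cite[Section 5]{ACCN} the Melnikov functions are said to fill the linear spaces that contain them, but there are restrictions. For even $n\geq4$, \eqref{quotient} never equals $s/x-xs$. For odd $n\geq3$ and $\ell\in\{3,5\}$ we have $\beta=0$, since $\lambda^2$ has even order. The examples in Section \ref{sec:higher} respect these restrictions, so the values of $m_\ell(n)$ are not affected.
\end{remark}

\subsection{The straight line}

\begin{proposition}\label{line}
Let $n=1$. Put $j=1$ for $\ell\leq2$, $j=2$ for $\ell=3$, and $j=3$ for $\ell\geq4$. Every leading term of order $\ell$ has the form $\sum_{i=0}^jc_ix^{1-i}$. Every such sum with $c_j\neq0$ occurs, up to a nonzero constant factor.
\end{proposition}

\begin{proof}
Rotate the plane so that the upper zone is $y>0$. This preserves $\eta=\frac12(x\,dy-y\,dx)$ and rescales $x$ and $F$ by a constant. In each zone, a rescaling of time and a linear map fixing $\Sigma$ pointwise turn the quadratic part of $K$ into $\frac12(x^2+y^2)$ without changing $\delta^\pm$. A translation along $\Sigma$, followed by a reflection for the lower zone, then brings $\omega$ to the form $x\,dx+(y-b)\,dy+\kappa\eta$ on $y>0$. If $\Phi(x;\kappa,b)$ is the midpoint function of this form, then
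\[
F=a+\Phi(x;\kappa_1,b_1)-\Phi(x;\kappa_2,b_2).
\]
The five new parameters are arbitrary analytic functions of $\e$ vanishing at $0$.

By \eqref{green} and scaling, $\Phi=\frac12\kappa xA(\kappa,b/x)$, where $A(\kappa,b)$ is the area for $x=1$. For $\kappa=0$ it is the area of a circular segment:
\[
A(0,t)=(1+t^2)\Big(\frac\pi2+\arctan t\Big)+t=\frac\pi2+2t+\frac\pi2t^2+\frac23t^3+\cdots .
\]
Replacing $\kappa_1$ by $\kappa_2$ changes $F$ by $(\kappa_1-\kappa_2)(\pi x/4+\CO(|\mu|))$. Expand what remains in powers of $b_1$ and $b_2$. The linear terms do not depend on $x$, and together with $a$ they form a new free parameter $\tilde a$. The terms of degree at least four add up to $\kappa_2(b_1^3-b_2^3)\CO(|\mu|)$, because $|b_1^3-b_2^3|\geq\frac12|b_1-b_2|(b_1^2+b_2^2)$. Thus
\[
F\simeq\frac\pi4(\kappa_1-\kappa_2)x+\tilde a+\frac{\pi\kappa_2(b_1^2-b_2^2)}{4x}+\frac{\kappa_2(b_1^3-b_2^3)}{3x^2}.
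\]
The last two generators have order at least $3$ and $4$, which proves the first claim. For the second, take $\kappa_1-\kappa_2$ and $\tilde a$ proportional to $\e^\ell$. Take $(\kappa_2,b_1,b_2)$ equal to $(0,0,0)$ if $\ell\leq2$, to $(\e,\e,0)$ if $\ell=3$, and to $(\e^{\ell-3},\e+t\e^2,-\e)$ with $t\in\R$ if $\ell\geq4$.
\end{proof}

\section{Counting zeros}\label{sec:zeros}

In this section $n\geq2$ and $\nu=1/(n-1)$, so that $x=s^\nu$.

\subsection{Preliminary results}

We say that $f$ \emph{alternates $N$ times} if it takes nonzero values of alternating signs at some points $0<x_0<\dots<x_N$. We say that $g$ \emph{dominates} $f$ at $0$, or at $\infty$, if $g\neq0$ near that end and $f/g\to0$ there.

\begin{lemma}\label{add}
Let $f$ and $g$ be analytic on $(0,\infty)$, and let $f$ alternate $N\geq0$ times. In each of the following cases there are arbitrarily small $t\neq0$ with the stated property.
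\begin{enumerate}[$(a)$]
\item If $g$ dominates $f$ at one end, $f+tg$ alternates $N+1$ times.
\item If $N$ is even and $g>0$ dominates $f$ at both ends, $f+tg$ alternates $N+2$ times.
\item $f+t$ has at least $N$ simple zeros.
\end{enumerate}
\end{lemma}

\begin{proof}
Small $t$ does not change the signs at the points $x_i$. Near an end where $g$ dominates, $f+tg$ has the sign of $tg$. We choose it opposite to the sign of $f$ at the nearest $x_i$. In $(b)$, one choice serves both ends. For $(c)$, let $-t$ be a regular value of $f$.
\end{proof}

Below, \emph{adding} $g$ means applying $(a)$ or $(b)$. Small constants can be added in all our families, so by $(c)$ it is enough to produce alternations.

\begin{lemma}\label{cauchy}
Let $G$ be holomorphic for $\im t>0$, continuous up to $\R\setminus\{0\}$, and real on $(0,\infty)$. Suppose that $G=\CO(|t|^{-\rho})$ at $0$ with $\rho<1$, and $G=\CO(|t|^\gamma)$ at infinity. If $\im G$ has at most $Z$ zeros on $(-\infty,0)$, then $G$ has at most $Z+\gamma+1$ zeros on $(0,\infty)$.
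\end{lemma}

\begin{proof}
Suppose that $G$ has $N>Z+\gamma+1$ positive zeros $t_i$, and put $\Pi=\prod(t-t_i)$. Choose a real polynomial $R\neq0$ of degree at most $Z$ with $R\im G\geq0$ on $(-\infty,0)$. By reflection $G$ is analytic at each $t_i$, so $GR/\Pi$ is continuous up to $\R\setminus\{0\}$. It is $\CO(|t|^{-\rho})$ at $0$ and $\CO(|t|^{\gamma+Z-N})$ at infinity. By Cauchy's theorem, its integral over $\R$ is zero. But the imaginary part of this integral is $\int_{-\infty}^0R\im G/\Pi\neq0$.
\end{proof}

\begin{lemma}\label{onezero}
Let $(\alpha,\beta)\neq0$. Each of the following functions of $s$ has at most one positive zero:
\[
\frac{d^4}{ds^4}\big[s^\nu D(\alpha q+\beta s)\big]\quad(n\geq5),\qquad
\frac{d^9}{ds^9}\big[s^{3/2}D^3(\alpha q+\beta s)\big]\quad(n=3).
\]
\end{lemma}

\begin{proof}
In both cases $s^rD^j(\alpha q+\beta s)$ is differentiated $N=\lfloor r\rfloor+2j+2$ times. The coefficient of $s^{r+i}$ is multiplied by $\prod_{l=0}^{N-1}(r+i-l)$. This factor has sign $(-1)^{i+1}$ for $i\leq2j+1$, and is positive for $i=2j+2$. So the derivative is
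\[
s^{r-N}\big[\beta sY(s^2)-\alpha\big(X(s^2)-\gamma s^{2j+2}\big)\big],
\]
where $\gamma>0$ and $X,Y$ are polynomials of degree $j$ with positive coefficients $X_i,Y_i$. Writing $D^j=\sum D_is^{2i}$ and $D_{-1}=0$, we have
\[
\frac{X_i}{Y_i}=\Big(1+\frac{D_{i-1}}{D_i}\Big)\frac{N-1-r-2i}{r+2i+1}.
\]
These ratios are $\frac{3-\nu}{1+\nu},\ \frac{(n+1)(1-\nu)}{n(3+\nu)}$ in the first case, and $\frac{13}{5},\frac{10}{9},\frac{20}{39},\frac{2}{17}$ in the second. Both lists decrease, so
\[
X'Y-XY'=\sum_{i<l}(l-i)(X_lY_i-X_iY_l)t^{i+l-1}<0\qquad(t>0).
\]
Thus $X(s^2)/(sY(s^2))$ decreases, while $s^{2j+1}/Y(s^2)$ increases. Hence $(X(s^2)-\gamma s^{2j+2})/(sY(s^2))$ is strictly decreasing, and the claim follows.
\end{proof}

\subsection{Upper bounds for the higher order families}

The functions \eqref{evenform} lie in
\[
V_2=\Span\{1,\ s/x,\ s^2,\ xs,\ xs^3,\ xqD,\ xqD\arctan s\}.
\]

\begin{proposition}\label{upeven}
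An element of $V_2$ has at most $4$ simple positive zeros if $n=2$, and at most $7$ if $n\geq4$.
\end{proposition}

\begin{proof}
Put $t=s^2$. For $n=2$, let $g=c_0+c_1t+c_2t^2+xqD(\alpha+\beta\arctan x)$. The derivative of $g/(xqD)$ is $S(t)/(xqD)^2$, where
\begin{align*}
S={}&\beta t(1+t)(1+2t)^2-c_0(1+9t+10t^2)\\
&+c_1(t-3t^2-6t^3)+c_2(3t^2+3t^3-2t^4).
\end{align*}
Each of the four summands satisfies $S(-\frac12)=S'(-\frac12)$. A quartic with four positive zeros has $S'/S<0$ on the negative axis. So $S$ vanishes identically or has at most three positive zeros, and Rolle's theorem gives the bound.

For $n\geq4$, an element of $V_2$ divided by $xs$ has the form
\begin{align*}
G(t)={}&c_0t^{-(1+\nu)/2}+c_1t^{-\nu}+c_2t^{(1-\nu)/2}+c_3+c_4t\\
&+(1+t)(1+nt)\,t^{-1/2}\big(\alpha+\beta\arctan\sqrt t\,\big).
\end{align*}
Lemma \ref{cauchy} applies with $\gamma=3/2$, since the factor $1+t$ makes $G$ continuous at $-1$. It is therefore enough to show that $\im G$ has at most five negative zeros.

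At $t=-\tau$, the real part of $\arctan\sqrt t$ is $0$ for $\tau<1$ and $\pi/2$ for $\tau>1$. Hence $-\sqrt\tau\,\im G(-\tau)$ equals $\psi_1$ on $(0,1]$ and $\psi_2$ on $[1,\infty)$, where
\[
\psi_i=\alpha_i(1-\tau)(1-n\tau)+\cos\tfrac{\pi\nu}{2}\,\big(c_0\tau^{-\nu/2}-c_2\tau^{1-\nu/2}\big)+c_1\sin(\pi\nu)\,\tau^{1/2-\nu},
\]
$\alpha_1=\alpha$ and $\alpha_2=\alpha+\pi\beta/2$. Simple zeros of $G$ survive a small change of $c_0$, so we may assume that $c_0\neq0$ and $\psi_1(1)=\psi_2(1)\neq0$.

Let $\theta=2(n-1)\tau\,d/d\tau$. The operator $(\theta+1)(\theta-n+3)(\theta-2n+3)$ annihilates the three fractional powers, and maps $\psi_i$ to $\alpha_i$ times
\[
(n-3)(2n-3)-(n+1)^2(2n-1)\tau+n(2n-1)(3n-1)(4n-3)\tau^2 .
\]
This quadratic has no real zero. Indeed, $n+1$ is at most each of $5(n-3)$, $2n-3$, $\frac54n$ and $\frac12(3n-1)$, so
\[
(n+1)^4(2n-1)<4n(n-3)(2n-3)(3n-1)(4n-3).
\]
By Rolle's theorem, each $\psi_i$ has at most three zeros on the whole of $(0,\infty)$, counted with multiplicity. This also holds if $\alpha_i=0$, when $\psi_i$ is a nonzero sum of three powers.

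If $\psi_1$ has three distinct zeros in $(0,1)$, they are simple, so its signs near $0$ and at $1$ differ. But $\psi_2$ has the same signs as $\psi_1$ at these two places. Then $\psi_2$ has a zero in $(0,1)$, and so at most two in $(1,\infty)$. In every case, $\im G$ has at most five negative zeros.
\end{proof}

\begin{proposition}\label{upodd}
Let $n\geq3$ be odd. A nonzero function \eqref{formI} has at most $7$ positive zeros. A function \eqref{formII} has at most $10$ if $n=3$, and at most $14$ if $n\geq5$.
\end{proposition}

\begin{proof}
In increasing degree, the monomials of \eqref{formI} are
\[
1,\ x,\ s,\ xs,\ s^2,\ xs^2,\ s^3,\ xs^3,\ xs^4 .
\]
The second and ninth coefficients are $\alpha$ and $n\alpha$, so the nine signs cannot alternate. Descartes' rule gives at most seven zeros.

Multiplying \eqref{formII} by $x^2D^2$ gives
\[
G(s)=U_{\xi_0}(s)+s^{2\nu}D^2P(s)+s^{3\nu}D^3(\alpha q+\beta s),
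\]
which is not identically zero, as we saw in the proof of Proposition \ref{odd}. For $n=3$, the first two terms form a polynomial of degree at most $8$. Either $G$ is this polynomial, or $G^{(9)}$ has at most one positive zero by Lemma \ref{onezero}. So $G$ has at most ten.

Let $n\geq5$, so that $3\nu<1$. If $P$, $\alpha$ and $\beta$ all vanish, $G$ has at most five zeros. Otherwise, for $s>0$,
\[
\im G(-s)=s^{2\nu}D^2\big[\sin(2\pi\nu)P(-s)+\sin(3\pi\nu)\,s^\nu D(\alpha q-\beta s)\big].
\]
The bracket is a nonzero polynomial of degree at most $3$, or its fourth derivative has at most one positive zero by Lemma \ref{onezero}. So it has at most five positive zeros. Lemma \ref{cauchy}, with $Z=5$ and $\gamma=8+3\nu<9$, gives the bound $14$.
\end{proof}

\section{First order analysis}\label{sec:first}

We prove statement $(i)$ of Theorem \ref{main}. By Lemma \ref{leading}, we have to count simple zeros of leading terms. Proposition \ref{line} gives $m_1(1)=1$.

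\subsection*{Case 1: $n\geq3$ odd}
By Proposition \ref{odd}$(a)$, the relevant space is $\Span\{1,s,xq\}$. Its elements have at most four monomials, hence at most three simple positive zeros. Start from $s$ and add $xq$, which dominates at both ends. Then add $1$, which dominates at $0$. The result alternates three times, so $m_1(n)=3$.

\subsection*{Case 2: $n$ even}
By Proposition \ref{even}, the relevant space is $V_1$. For $g=c_0+c_1xs+xq(\alpha+\beta\arctan s)$,
\[
x^2q^2\frac{d}{dx}\Big(\frac{g}{xq}\Big)=(n-1)xs\big(\beta q+c_1(1-s^2)\big)-c_0\big(1+(2n-1)s^2\big).
\]
The right side involves only the monomials $1,xs,s^2,xs^3$, and $xs=s^2$ when $n=2$. By the theorems of Descartes and Rolle, $g$ has at most four simple positive zeros, and at most three if $n=2$.

The function $x(q\arccot s-s)\in V_1$ is not identically zero, tends to $0$ at $0$, and is $\CO(x/s)$ at infinity. So $1$ dominates it at $0$, and also at $\infty$ if $n\geq4$. Add $1$, and then $xs$ and $xq$, which dominate at $\infty$. The result alternates three times if $n=2$ and four times if $n\geq4$. Thus $m_1(2)=3$, and $m_1(n)=4$ for even $n\geq4$.

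\section{Higher order analysis}\label{sec:higher}

Let $\ell\geq2$. Statement $(ii)$ of Theorem \ref{main} is immediate from Proposition \ref{line}. The numerical upper bounds in $(iii)$--$(v)$ follow from Propositions \ref{even}, \ref{odd}$(b)$, \ref{upeven} and \ref{upodd}. It remains to construct examples and to compare the orders $\ell\geq7$ with the sixth.

\subsection*{Case 1: $n=2$}
For even $n$, the nonzero function
\[
g_0=x\Big(qD\arccot s-ns^3-\big(1+\tfrac{2n}{3}\big)s\Big)\in V_2
\]
tends to $0$ at $0$ and is $\CO(x/s)$ at infinity. For $n=2$, add $1$, which dominates at $0$. Then add $x^2$, $x^4$ and $xqD$, which dominate at $\infty$. The result alternates four times. Every element of $V_2$ has the form \eqref{evenform} when $n=2$, so $m_\ell(2)=4$.

\subsection*{Case 2: $n\geq4$ even}
Now $1$ dominates $g_0$ at both ends. Add $1$, and then $s/x$, $xs$, $s^2$, $xs^3$ and $xqD$, which dominate at $\infty$. The result alternates $2+5=7$ times.

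We check that it has the form \eqref{evenform}. Each element of $V_2$ equals $u_0+u_1s/x+u_2xs$ modulo $DV_1$, for unique $u_i\in\R$. Suppose that
\begin{equation}\label{disc}
u_0^2+4u_1u_2/n>0 .
\end{equation}
Then $u_1b_0^2/n+u_0b_0=u_2$ has a real solution $b_0$, and the choice $a_0=1$, $c_0=u_1$, $d_0=u_0+b_0u_1/n$ gives \eqref{quotient} the required coefficients. After the first addition we have $u_0\neq0$ and $u_1=0$, so \eqref{disc} holds. It persists if the later additions are small enough. Hence $m_\ell(n)=7$.

\subsection*{Case 3: $n\geq3$ odd}
Start from $s^2$ and add the following functions, from left to right.
\[
\begin{array}{l|cccccc}
\text{function added} & xs^2 & s^3 & x(s^3-s) & s & xqD & 1\\ \hline
\text{dominates at} & \infty & \infty & \infty & 0 & 0\text{ and }\infty & 0\\
\text{alternations} & 1 & 2 & 3 & 4 & 6 & 7
\end{array}
\]
We obtain a function \eqref{formI} with $\beta=0$, $\gamma_1\neq0$ and seven simple zeros. These zeros survive a small change of $\beta$. By Proposition \ref{odd}$(c)$, $m_\ell(n)\geq7$ for all $\ell\geq2$. This completes $(iv)$.

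\subsection*{Case 4: $n\geq3$ odd and $\ell\geq6$}
Regard $\psi=U_{\xi_0}(s)/(s^{2\nu}D^2)$ as a function of $s$. The two choices of $\xi_0$ below, and the idea of bringing five more zeros from infinity, come from \cite{ACCN}.

For $n=3$, take $\xi_0=(-2,1)$, so that
\[
\psi=\frac{(1+s^2)(1+6s)^3+6s(s-2)^3}{s(1+3s^2)^2}.
\]
Then $\psi(0^+)=+\infty$, $\psi(1/12)<0$, $\psi(1)=85/2$ and $\psi(\infty)=24$. So $\psi-30$ alternates three times.

For $n\geq5$, take $\xi_0=(-1,1)$, so that
\[
\psi=\frac{(1+s^2)(1+ns)^3+n(n-1)s(s-1)^3}{s^{2\nu}(1+ns^2)^2}.
\]
This function tends to $+\infty$ at both ends. Moreover,
\[
\psi(1)=2(n+1),\qquad \frac{\psi'(1)}{\psi(1)}=\frac1{n+1}-\frac2{n-1}<0,
\]
and
\[
\psi\Big(\frac1{2n}\Big)<\frac{27}{8}(2n)^{2/(n-1)}\leq\frac{27}{8}\sqrt{10}<12\leq\psi(1).
\]
So $\psi-\psi(1)$ has the signs $+,-,+,-,+$ near $0$, at $1/(2n)$, just left of $1$, just right of $1$, and near $\infty$. It alternates four times.

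In both cases $\psi=o(s)$ at infinity. Adding $s$, $s^2$, $s^3$, $xsD$ and $xqD$ gives five more alternations, and a function \eqref{formII} with $\beta\neq0$. By Proposition \ref{odd}$(d)$, $m_6(3)\geq8$ and $m_6(n)\geq9$ for odd $n\geq5$.

Finally, let $f$ be a leading term of order $\ell\geq7$. If $D^2f$ has the form \eqref{formI}, it has at most $7<m_6(n)$ zeros. If it has the form \eqref{formII}, a small change makes $\beta\neq0$ without losing simple zeros, and the new function occurs at order six up to a constant factor. Hence $m_\ell(n)\leq m_6(n)$, and Theorem \ref{main} is proved. \qed

\end{document}
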